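\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large Flaring Sources and a Sum Rule for the Diffuse Neutrino Flux}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
We derive a confidence limit on the neutrino flux received from unresolved sources that holds for every luminosity function and light curve, given only a bound on their rate of cosmic evolution. It is always stronger than the conventional source-count limit with the same inputs. With IceCube's ten-year discovery potential as the threshold, nonevolving flares at least as energetic as the 2014 burst of TXS 0506+056 supply less than 38\% of the diffuse flux at 100\,TeV (90\% C.L.).
\end{quotation}

\section{Counting cosmic neutrino sources}\label{sec1}

Most of the cosmic neutrino flux still has no identified source. One candidate emerged with the burst of $13\pm5$ neutrinos from the blazar TXS 0506+056 in 2014--2015~\cite{TXS}. Halzen~\cite{Halzen} proposed that 5\% of blazars, each bursting in this way once per decade, account for the entire flux; see also Ref.~\cite{HKWW}. He raised two objections to the limits that conflict with this picture: they apply time-integrated searches to variable sources, and they use the sensitivity of the detector in place of its discovery potential.

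These limits rest on the observation that a population of powerful sources should have a member close enough to be seen~\cite{Lipari,AH,Kowalski,MW}. Murase, Oikonomou and Petropoulou applied the argument to blazar flares~\cite{MOP}. Capel, Mortlock and Finley gave a Bayesian treatment of steady sources with a realistic detection probability~\cite{Capel}. The closest work to ours is that of Groth and Ahlers~\cite{GA}, who computed the expected number of discoveries for standard candles and for eight model luminosity functions. They found that the standard-candle approximation can be misleading. IceCube has constrained model populations of transients lasting up to days~\cite{ICalert}, a month~\cite{ICmult} and 100 days~\cite{ICflare}.

The conventional procedure is to choose a luminosity function, limit its normalization by the absence of detections, and integrate it to obtain a flux. This has two weaknesses. The energy distribution of neutrino flares is unknown. Also, the integral is an average over possible skies, and it includes the bright sources that our sky is known not to contain. We will see that this average has no bound at all if the luminosity function is left free.

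We remove both weaknesses by bounding the flux that actually arrived. The result is a single inequality, Eq.~(\ref{sumrule}), that covers all source energies at once and contains neither the density of the sources nor their luminosity function. The division into resolved and unresolved flux is familiar~\cite{Lipari}, and the exponential-moment method is borrowed from Lundberg's inequality in ruin theory~\cite{Ruin}. To our knowledge, the resulting sum rule is new.

\section{Resolved and unresolved sources}\label{sec2}

Consider a search that covers a solid angle $\Omega$ for a time $T$. A ``source'' may be one flare, or a galaxy together with all of its flares. Let $S$ be its per-flavor fluence $E_\nu^2\,dN_\nu/dE_\nu$ at 100\,TeV, accumulated during the search. Let $W$ be the corresponding isotropic-equivalent energy emitted per logarithmic energy interval. Then
\begin{equation}\label{fluence}
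S=\frac{W}{4\pi R_H^2D(z)}\,,\qquad D=(1+z)\,r^2\,,\qquad r=\int_0^z\frac{dz'}{h(z')}\,,
\end{equation}
with $h^2=\Omega_m(1+z)^3+1-\Omega_m$, $\Omega_m=0.315$ and $R_H=c/H_0=4.45$\,Gpc. We write $\ell=\ln(1+z)$, and denote by $n(W,z)$ the comoving density of sources whose output exceeds $W$. We make three assumptions.
\begin{itemize}
\item[(i)] The sources form an isotropic Poisson process.
\item[(ii)] For every $W$, the ratio $n(W,z)/g(z)$ does not increase with $z$. Here $g$ is a chosen positive function with $g(0)=1$, such that $\ln g$ is concave in $\ell$ and $\int_0^\infty(g/h)\,d\ell$ is finite.
\item[(iii)] Every source with $S\geq S_*$ is detected.
\end{itemize}
We relax (iii) in the next section. Assumption (ii) only caps the rate of evolution, so sources of different energy may evolve differently. Some cap is unavoidable, because otherwise any number of sources could be placed just out of reach. We use three choices:
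\begin{equation}\label{envelopes}
g_A=\frac{1}{1+z}\,,\qquad g_B=1\,,\qquad g_C=\frac{[1+\min(z,1.5)]^3}{1+z}\,.
\end{equation}
For independent flares much shorter than $T$, $n$ is the rate density multiplied by $T/(1+z)$. Cases A, B and C then allow rates that are constant, grow as $1+z$, and follow star formation, respectively.

Case B also covers nonevolving galaxies with \emph{arbitrary} statistically stationary light curves, including repeated and correlated flares. The reason is that a more distant galaxy is watched for a shorter proper time, and shortening the window cannot increase the energy emitted in it. These identifications hold for spectra no harder than $E_\nu^{-2}$ above 100\,TeV.

With $\mu=g/h$, define
\begin{equation}\label{VJG}
V(z)=\int_0^{\ell}D\mu\,d\ell'\,,\qquad J(z)=\int_\ell^\infty\mu\,d\ell'\,,\qquad G(z)=\frac{D(z)J(z)}{V(z)}\,.
\end{equation}
Note that $dV=g\,r^2dr$ and $J=\int_z^\infty dV/D$. For flares with an $E_\nu^{-2}$ spectrum, $J(0)$ is the usual evolution factor $\xi_z$.

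A source of output $W$ is above threshold out to the horizon $z_*(W)$ given by $4\pi R_H^2D(z_*)S_*=W$. Standard candles of density $n_0g(z)$ yield on average $n_0\Omega R_H^3V(z_*)$ sources inside the horizon, and a fluence $n_0\Omega R_H^3S_*D(z_*)J(z_*)$ from outside it. Thus $G(z_*)$ is their unresolved fluence per detectable source, in units of $S_*$.

We will need the fact that $G$ decreases with $z$. The deceleration parameter $q=d\ln h/d\ell-1$ exceeds $-1$ and increases with $z$, so $\ln\mu$ is concave in $\ell$. For $y=rh/(1+z)$ we have
\begin{equation}\label{y}
\frac{d\ln D}{d\ell}=1+\frac2y\,,\qquad \frac{dy}{d\ell}=1+qy\,.
\end{equation}
The last expression is positive where $q\geq0$. Where $q<0$ we have $z<0.64$, $h\leq1+z$ and $r\leq z$, so $y<0.64$ and it is positive again. Hence $y$ increases and $\ln D$ is concave. For any log-concave function $F$ and $s>0$, the ratio $F(\ell+s)/F(\ell)$ does not increase with $\ell$. It follows that, of the two quantities
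\begin{equation}\label{ratios}
\frac{J}{\mu}=\int_0^\infty\frac{\mu(\ell+s)}{\mu(\ell)}\,ds\,,\qquad
\frac{V}{D\mu}=\int_0^\ell\frac{(D\mu)(\ell-s)}{(D\mu)(\ell)}\,ds\,,
\end{equation}
the first does not increase and the second increases. Their ratio is $G$, which therefore decreases. Consequently, the weight
\begin{equation}\label{weight}
\lambda(W)=\ln\left[1+\frac{1}{G(z_*(W))}\right]
\end{equation}
increases with $W$.

\section{A sum rule for the unresolved sky}\label{sec3}

We will show that, if no source is detected, the sources actually present in the field satisfy
\begin{equation}\label{sumrule}
\boxed{\;\sum_i\lambda(W_i)\,S_i<S_*\ln\frac1\alpha\;}
\end{equation}
at confidence level $1-\alpha$. Precisely, \emph{for every population obeying {\rm(i)--(iii)}, the probability that nothing is detected and Eq.~(\ref{sumrule}) fails is at most $\alpha$.}

Let $N$ be the expected number of sources with $S\geq S_*$. We may take it to be finite, since otherwise a detection is certain. Let $\mathcal N$ be the event that there is no such source, and let $X$ be the sum of $\lambda(W_i)S_i/S_*$ over the sources below threshold. The sources above and below threshold are independent, and Campbell's formula for a Poisson process~\cite{Kingman} gives
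\begin{equation}\label{campbell}
\left\langle e^X\,\mathbf 1_{\mathcal N}\right\rangle=e^{U-N}\,,\qquad
U=\int_{S<S_*}\left(e^{\lambda(W)S/S_*}-1\right)d\Lambda\,,
\end{equation}
where $d\Lambda$ is the expected number of sources in an element of $(W,z)$. It suffices to prove $U\leq N$. Markov's inequality then bounds the probability of $e^X\mathbf 1_{\mathcal N}\geq1/\alpha$ by $\alpha$.

To compare $U$ with $N$, we rank the sources at each redshift by their output. For $u>0$ let
\begin{equation}
w(u,z)=\sup\{W:\ n(W,z)>u\,g(z)\}\,,
\end{equation}
with $w=0$ if the set is empty. The values of $u$ for which $w(u,z)>W$ fill an interval of length $n(W,z)/g(z)$. We may therefore evaluate integrals over the population by the substitution
\begin{equation}\label{ranks}
W=w(u,z)\,,\qquad d\Lambda=\Omega R_H^3\,du\,dV(z)\,.
\end{equation}
By assumption (ii), $w(u,z)$ does not increase with $z$.

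Fix a rank $u$ for which $w$ is not identically zero. Because $D$ increases from zero to infinity, the fluence at this rank passes through the threshold at a single redshift $z_u$, possibly by a jump. The rank contributes $V(z_u)$ to $N$, in units of $\Omega R_H^3\,du$.

Now let $W_u=4\pi R_H^2D(z_u)S_*$. For $z_u<z'<z$ we have $w(u,z)\leq w(u,z')<4\pi R_H^2D(z')S_*$, and letting $z'\to z_u$ gives $w(u,z)\leq W_u$. Beyond $z_u$, therefore,
\begin{equation}\label{dominate}
\lambda(w)\leq\lambda(W_u)\,,\qquad \frac{S}{S_*}\leq\frac{D(z_u)}{D(z)}\leq1\,.
\end{equation}
By convexity, $e^{\lambda s}-1\leq s\,(e^\lambda-1)$ for $0\leq s\leq1$. The contribution of this rank to $U$ is thus at most
\begin{equation}\label{key}
\left(e^{\lambda(W_u)}-1\right)\int_{z_u}^\infty\frac{D(z_u)}{D(z)}\,dV(z)=\frac{D(z_u)J(z_u)}{G(z_u)}=V(z_u)\,.
\end{equation}
Integration over $u$ yields $U\leq N$, which completes the proof.

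Since $\lambda$ increases, the total fluence $\Phi(W)$ from sources with output $W$ or more obeys
\begin{equation}\label{cumulative}
\Phi(W)<\frac{S_*\ln(1/\alpha)}{\ln(1+1/G)}<\left(G+\frac12\right)S_*\ln\frac1\alpha\,,\qquad G=G(z_*(W))\,.
\end{equation}
This holds for all $W$ simultaneously. The value of $W$ may therefore be chosen after inspecting the data, with no trials factor.

The conventional limit at the same confidence level requires $N\leq\ln(1/\alpha)$. For standard candles it bounds the mean fluence by $G_{\rm conv}S_*\ln(1/\alpha)$, where
\begin{equation}\label{conv}
G_{\rm conv}=\frac{D(z_*)J(0)}{V(z_*)}=G+\frac{1}{V(z_*)}\int_0^{z_*}\frac{D(z_*)}{D(z)}\,dV>G+1\,.
\end{equation}
So Eq.~(\ref{cumulative}) is lower for every $W$, although it covers all luminosity functions. The gain has no upper bound. In each of our three cases $V(\infty)$ is finite, so that $G_{\rm conv}\to\infty$ as $W\to\infty$: the mean can be carried by giant flares that almost never occur. In the same limit $G\to0$, and the first bound in Eq.~(\ref{cumulative}) tends to zero.

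The coefficient $G+\frac12$ cannot be replaced, for all $\alpha$, by any number below $G$. To see this, take a sharp threshold and standard candles with density proportional to $g$, normalized to $N=\ln(1/\alpha)-1$. Nothing is detected with probability $e\alpha$. Independently, the unresolved fluence has mean $NGS_*$ and variance at most $NGS_*^2$. By Chebyshev's inequality it exceeds $(1-\epsilon)GS_*\ln(1/\alpha)$, for any fixed $\epsilon>0$, with a probability that tends to one as $\alpha\to0$. A limit with this smaller coefficient would thus fail with probability greater than $\alpha$.

The same argument bounds the total fluence of a class whose density is known but whose energies are not. Suppose that $n(W,z)\leq n_0g(z)$ for all $W$, so that only ranks $u<n_0$ occur. Replace $\lambda(W)$ by a constant $\ln(1+b)$, with $b>0$. By Eqs.~(\ref{dominate}) and (\ref{key}), each rank contributes at most $bDJ-V$, evaluated at $z_u$, to $U-N$. Markov's inequality now gives
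\begin{equation}\label{density}
\sum_iS_i<\frac{S_*}{\ln(1+b)}\left[\ln\frac1\alpha+n_0\Omega R_H^3\,\max_z\,(bDJ-V)\right]
\end{equation}
at confidence level $1-\alpha$. The maximum is easy to locate, because
\begin{equation}\label{stationary}
\frac{d}{d\ell}(bDJ-V)=D\mu\left[b\left(1+\frac2y\right)\frac J\mu-(1+b)\right]
\end{equation}
and the bracket decreases with $z$ by Eqs.~(\ref{y}) and (\ref{ratios}). A zero of the bracket is therefore the global maximum.

Finally, the threshold need not be sharp or uniform. Suppose that sources are detected independently, with a probability that rises from zero to one with $S$ and may depend on direction. This is equivalent to giving each source an independent random threshold $\tau$ with that cumulative distribution. Equation~(\ref{key}) holds separately for each direction and each $\tau$, with the weight $\lambda_\tau$ computed for $S_*=\tau$. Given the sources and no detection, the thresholds remain independent, each conditioned on $\tau_i>S_i$. Averaging over them with Jensen's inequality, and then applying Markov's, we obtain
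\begin{equation}\label{soft}
\sum_iS_i\left\langle\frac{\lambda_\tau(W_i)}{\tau}\right\rangle_{\tau>S_i}<\ln\frac1\alpha
\end{equation}
at the same confidence level.

\section{Blazar flares and the diffuse flux}\label{sec4}

The 2014 burst had a best-fit fluence $S_0=2.1\times10^{-4}\,\rm TeV\,cm^{-2}$~\cite{TXS}, and its redshift is $0.3365$~\cite{Paiano}. By Eq.~(\ref{fluence}) its output was $W_0=1.0\times10^{53}$\,erg. We use $W_0$ only as a unit, so the limits do not depend on the significance of the burst.

We take the threshold from IceCube's ten-year time-integrated scan~\cite{IC10}, which counts neutrinos regardless of when they arrive. Its $5\sigma$ discovery potential for an $E_\nu^{-2}$ spectrum, averaged over the northern sky, is about $2\times10^{-12}\,\rm TeV\,cm^{-2}\,s^{-1}$~\cite{GA}. For $T=10$\,yr this corresponds to $S_*=6.3\times10^{-4}\,{\rm TeV\,cm^{-2}}=3S_0$. No northern direction exceeded a local significance of $5\sigma$ in this scan. The hottest spot, which came close, is associated with the Seyfert galaxy NGC 1068.

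Like Ref.~\cite{GA}, we treat the discovery potential as a sharp threshold, and we also neglect its variation with declination and epoch. The percentages below inherit these approximations. Removing them requires evaluating Eq.~(\ref{soft}) with the full detector response.

The per-flavor diffuse flux at 100\,TeV is $1.68\times10^{-11}\,\rm TeV\,cm^{-2}\,s^{-1}\,sr^{-1}$~\cite{ICdiffuse}. Over $\Omega=2\pi$ and ten years it amounts to $52.8\,S_*$. At 90\% C.L., the fraction supplied by sources of output $W$ or more is then
\begin{equation}\label{fraction}
f(W)<\frac{0.0436}{\ln(1+1/G)}\,.
\end{equation}
Table~\ref{tab} lists this limit together with the integrals that enter it. In case B they are elementary: $V=r^3/3$, and $J$ is the age of the universe at redshift $z$ in units of $1/H_0$.

\begin{table}[t]
\centering
\begin{tabular}{lcccccccc}
\hline
Case & $W/W_0$ & $z_*$ & $D$ & $V$ & $J$ & $G$ & Eq.~(\ref{fraction}) & Conv.\\
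\hline
A & 1 & 0.198 & 0.0425 & 0.00194 & 0.370 & 8.08 & 0.374 & 0.503\\
  & 3 & 0.337 & 0.127 & 0.00789 & 0.294 & 4.75 & 0.229 & 0.372\\
  & 9.9 & 0.6 & 0.420 & 0.0315 & 0.199 & 2.65 & 0.136 & 0.307\\
  & 60 & 1.5 & 2.54 & 0.174 & 0.070 & 1.02 & 0.064 & 0.335\\
\hline
B & 1 & 0.198 & 0.0425 & 0.00223 & 0.779 & 14.9 & 0.670 & 0.792\\
  & 3 & 0.337 & 0.127 & 0.00981 & 0.684 & 8.88 & 0.409 & 0.539\\
  & 9.9 & 0.6 & 0.420 & 0.0448 & 0.544 & 5.10 & 0.244 & 0.389\\
  & 60 & 1.5 & 2.54 & 0.341 & 0.294 & 2.19 & 0.116 & 0.309\\
\hline
C & 1 & 0.198 & 0.0425 & 0.00293 & 2.54 & 36.8 & 1.63 & 1.74\\
  & 3 & 0.337 & 0.127 & 0.0153 & 2.39 & 19.9 & 0.888 & 0.997\\
  & 9.9 & 0.6 & 0.420 & 0.0927 & 2.09 & 9.46 & 0.434 & 0.543\\
  & 60 & 1.5 & 2.54 & 1.42 & 1.09 & 1.95 & 0.105 & 0.214\\
\hline
\end{tabular}
\caption{Upper limits (90\% C.L.) on the fraction of the diffuse flux. Equation~(\ref{fraction}) applies to all sources with output $W$ or more, for any luminosity function. The conventional limit, $0.0436\,G_{\rm conv}$, applies to standard candles of output $W$. The values of $J(0)$ are 0.527, 0.951 and 2.75 in cases A, B and C.}
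\label{tab}
\end{table}

For nonevolving flares, the limit improves on the conventional one by factors of 1.3, 2.3 and 5 at $W_0$, $10W_0$ and $60W_0$. The sum rule also makes the energy ranges compete for a single budget. If $f_{a,a'}$ is the fraction supplied by flares with $aW_0\leq W<a'W_0$, then in case A
\begin{equation}
\frac{f_{1,3}}{0.38}+\frac{f_{3,10}}{0.23}+\frac{f_{10,60}}{0.14}+\frac{f_{60,\infty}}{0.064}<1\,.
\end{equation}

We next turn to the subclass proposed in Ref.~\cite{Halzen}. Its density is 5\% of $1.5\times10^{-8}\,\rm Mpc^{-3}$, which gives $n_0\Omega R_H^3=415$. The product $R_H\xi_z=2.1$\,Gpc adopted there is close to the value of 2.3\,Gpc in case A. We apply Eq.~(\ref{density}), choosing $b$ so that the maximum lies at $z=0.3$, where $D=0.1005$ and $y=0.251$. In case A we have $J=0.312$, $V=0.00588$ and $b=0.306$. In case B we have $J=0.707$, $V=0.00716$ and $b=0.155$. The results are
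\begin{equation}\label{subclass}
\sum_iS_i<14.4\,S_*\quad({\rm A})\,,\qquad\qquad\sum_iS_i<27.1\,S_*\quad({\rm B})\,.
\end{equation}
If its flares occur independently at the proposed rate, this subclass supplies less than 28\% of the diffuse flux, \emph{whatever their energies}. If its members may also flare as often as they like, in any stationary pattern, it supplies less than 52\%. With the lower diffuse flux used in Ref.~\cite{Halzen}, these fractions become 46\% and 86\%. The conclusion thus survives both objections recalled in section~\ref{sec1}.

The existence of such a subclass is not excluded. With $W=W_0$ it predicts only 0.8 detections in case A, but its mean flux is then 18\% of the measured one. The larger estimate of Ref.~\cite{Halzen} arises mainly because it compares a luminosity integrated over two decades of energy with a flux per logarithmic interval, and partly from its lower diffuse flux.

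Smaller percentages than ours have been quoted under other assumptions. The estimate of 1--10\% in Ref.~\cite{MOP} uses a single effective luminosity, the point-source sensitivity, a multiplet enhancement of the counts and the criterion $N\leq1$. The stacking limit of 14.5\% in Ref.~\cite{JHH} concerns cataloged gamma-ray blazars, whereas ours needs no counterpart. IceCube's population test~\cite{ICflare} uses subthreshold excesses and may be stronger for the populations it simulates; we have not made that comparison. Our improvement is in generality, and in strength at equal threshold and confidence level.

A lower threshold pays off quickly. If a time-dependent search established that no northern flare in ten years exceeded $S_0$, the limits at $W_0$ would be the entries for $3W_0$ in Table~\ref{tab} divided by three. These are 8\%, 14\% and 30\% in cases A, B and C. We have not shown that existing searches are complete at this level.

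\section{Summary}

The absence of bright neutrino sources bounds a weighted sum of the fluences of all the faint ones. The bound needs no model of the luminosity function or of the light curves, and it is stronger than the conventional source-count limit at every source energy. In the limit of high confidence, its coefficient is within $1/2$ of the best possible value.

Applied to IceCube's discovery potential, it shows that a nonevolving subclass made up of 5\% of blazars cannot produce the whole diffuse flux, however it flares. Flares can still dominate if they are considerably weaker and more common than the 2014 burst, or if their rate grows with redshift as fast as star formation. The second possibility can be tested by a flare search that is complete down to the fluence of that burst.

\begin{thebibliography}{99}
\bibitem{TXS} IceCube Collaboration, Science {\bf 361}, 147 (2018).
\bibitem{Halzen} F.~Halzen, arXiv:1810.02484.
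\bibitem{HKWW} F.~Halzen, A.~Kheirandish, T.~Weisgarber and S.~P.~Wakely, arXiv:1811.07439.
\bibitem{Lipari} P.~Lipari, Phys.\ Rev.\ D {\bf 78}, 083011 (2008).
\bibitem{AH} M.~Ahlers and F.~Halzen, Phys.\ Rev.\ D {\bf 90}, 043005 (2014).
\bibitem{Kowalski} M.~Kowalski, arXiv:1411.4385.
\bibitem{MW} K.~Murase and E.~Waxman, arXiv:1607.01601.
\bibitem{MOP} K.~Murase, F.~Oikonomou and M.~Petropoulou, arXiv:1807.04748.
\bibitem{Capel} F.~Capel, D.~J.~Mortlock and C.~Finley, arXiv:2005.02395.
\bibitem{GA} K.~M.~Groth and M.~Ahlers, arXiv:2503.07718.
\bibitem{ICalert} IceCube Collaboration, arXiv:2210.04930.
\bibitem{ICmult} IceCube Collaboration, arXiv:2501.09276.
\bibitem{ICflare} IceCube Collaboration, arXiv:2107.12134.
\bibitem{Ruin} S.~Asmussen and H.~Albrecher, {\it Ruin Probabilities}, 2nd ed.\ (World Scientific, 2010).
\bibitem{Kingman} J.~F.~C.~Kingman, {\it Poisson Processes} (Oxford University Press, 1993).
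\bibitem{Paiano} S.~Paiano, R.~Falomo, A.~Treves and R.~Scarpa, Astrophys.\ J.\ Lett.\ {\bf 854}, L32 (2018).
\bibitem{IC10} IceCube Collaboration, Phys.\ Rev.\ Lett.\ {\bf 124}, 051103 (2020), arXiv:1910.08488.
\bibitem{ICdiffuse} IceCube Collaboration, Phys.\ Rev.\ D {\bf 110}, 022001 (2024).
\bibitem{JHH} S.~Jain, D.~Hooper and F.~Halzen, arXiv:2602.02390.
\end{thebibliography}

\end{document}
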